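\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\sH}{\mathsf H}
\newcommand{\D}{\mathscr D}
\newcommand{\U}{\mathrm U}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\Hom}{Hom}
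\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Filtered deformations of twisted current algebras]{Twisted current algebras: filtered deformations and cyclotomic Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study filtered deformations of the enveloping algebra of the twisted current algebra $\g[z]^\sigma$, where $\g\ne\mathfrak{sl}_2$ is a simple Lie algebra and $\sigma$ is a nontrivial automorphism of any finite order. We classify them as associative algebras, with no coproduct or coaction assumed. Apart from one case in type $\mathsf D_4$, they are parametrized by the $\g^\sigma$-invariant bilinear forms on the abelianization of the positive-degree part. For an involution with semisimple fixed-point subalgebra there is exactly one nontrivial deformation up to isomorphism. For an inner automorphism there is none, unless the twisted current algebra already comes from an involution. Further nonlinear deformations do exist for certain outer automorphisms of order four in types $\mathsf A$, $\mathsf D$ and $\mathsf E_6$. We construct them as limits of affine quantum symmetric pairs.
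\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Yangian of a simple Lie algebra $\g$ is a filtered algebra whose associated graded algebra is $\U(\g[z])$. Drinfeld \cite{Dri85} characterized it as the unique homogeneous quantization of a Lie bialgebra structure on $\g[z]$. The coproduct is essential to this characterization, since it dictates the lower-order terms in the defining relations.

An involution $\sigma$ of $\g$ gives a twisted current algebra $\g[z]^\sigma$, which is deformed by a twisted Yangian. These algebras were introduced through reflection equations in \cite{Ols92,MR02,GR16} and for general symmetric pairs in \cite{Mac02}. Belliard and Regelskis \cite{BR17} derived their relations from a prescribed coaction. The strongest uniqueness statement we know is due to Lu \cite{Lu26}, who proved the PBW property uniformly and classified the homogeneous coideal subalgebras of the Yangian with classical limit $\U(\g[z]^\sigma)$. All of these results concern involutions, and the uniqueness statements use the ambient Yangian.

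Twisted current algebras exist for automorphisms of every finite order. Cramp\'e and Young \cite{CY07} used them to build Gaudin magnets and Calogero models on several half-lines. They pointed out that order two gives the classical limits of reflection algebras and twisted Yangians, while for higher order they had only the classical objects. The corresponding cyclotomic Gaudin models were constructed for all $\g$ and $\sigma$ in \cite{VY16}. To our knowledge, it has remained open whether there are cyclotomic Yangians, that is, nontrivial filtered deformations of $\U(\g[z]^\sigma)$ when $\sigma$ has order at least three. A rotation of $z$ rescales Drinfeld's cobracket by a root of unity, so the usual construction does not extend beyond order two.

We answer this question by classifying all filtered deformations of $\U(\g[z]^\sigma)$ for $\g\neq\mathfrak{sl}_2$ and $\sigma\ne\mathrm{id}$. The classification also gives a uniqueness theorem for involutions that makes no reference to the Yangian.

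Write $\g[z]^\sigma=\fl\oplus\fu$, where $\fl=\g^\sigma$ and $\fu$ is the part of positive degree, and put $V=\fu/[\fu,\fu]$. Our main result, Theorem~\ref{thm:main}, gives a bijection
\[
\{\text{filtered deformations of }\U(\g[z]^\sigma)\}/\text{equivalence}\ \longleftrightarrow\ (V^*\otimes V^*)^{\fl},
\]
with one exception in type $\mathsf D_4^{(3)}$. Skew-symmetric forms account for deformations whose leading term is quadratic. The Killing form, which lives on $V$ in the involutive case, accounts for a cubic one. The remaining symmetric forms account for linear ones. Table~\ref{tab} lists every case in which a nontrivial deformation exists.

The proof has two parts. We first bound the Hochschild cohomology of negative degree. By the theorem of Garland and Lepowsky \cite{GL76}, cohomology with coefficients in the $k$-th tensor power of $\g[z]^\sigma$ is computed by a complex of vector bundles on $\C^k$. A depth argument, in the spirit of the acyclicity lemma of \cite{PS73}, confines the relevant classes to loci of codimension at most two. There we use a low-degree form of the factorization property of current algebra cohomology; cf.\ \cite{FM94,Tel95}.

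We then realize every class by taking a rescaled limit $q\to1$ of a coideal subalgebra of a quantum affine algebra. These subalgebras come from the theory of Letzter and Kolb \cite{Let02,Kol14}, and we need the generalized Satake diagrams of Regelskis and Vlaar \cite{RV20}. A limit of this kind was taken for $\mathfrak{sl}_2$ in \cite{Reg12}. Other degenerations to twisted Yangians appear in \cite{CG15,LWZ25}.

Section~\ref{sec:pre} fixes notation and determines the invariant forms on $V$. The results are formulated in Section~\ref{sec:main}. Section~\ref{sec:bound} contains the cohomological bound, and Section~\ref{sec:exist} contains the construction of the deformations.

\section{Twisted current algebras and their deformations}\label{sec:pre}

We work over $\C$ unless another field is named.

\subsection{Twisted current algebras}
Let $\g\ne\mathfrak{sl}_2$ be a finite-dimensional simple Lie algebra and let $\sigma$ be an automorphism of order $m\ge2$. Let $\g_{j}$ be the eigenspace of $\sigma$ with eigenvalue $e^{2\pi\sqrt{-1}j/m}$. Set
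\[
\cL=\bigoplus_{j\in\Z}\g_jz^j,\qquad \p=\g[z]^\sigma=\bigoplus_{j\ge0}\g_jz^j,\qquad \fu=\bigoplus_{j>0}\g_jz^j,\qquad \fl=\g_0,\qquad t=z^m.
\]
Thus $\p$ is a free $\C[t]$-module of finite rank.

We use \cite[Chapter~8]{Kac90} and its numbering of affine diagrams. The algebra $\cL$ is the derived algebra, modulo its center, of an affine Kac--Moody algebra of type $\mathsf X_N^{(r)}$. Denote the Cartan matrix by $(c_{ij})_{i,j\in\I}$, the Chevalley generators by $e_i,f_i,h_i$, and the null root by $\delta=\sum a_i\alpha_i$. There are coprime integers $s_i\ge0$ such that $e_i$ has degree $s_i$ in $z$ and $m=r\sum a_is_i$. The algebra $\cL$ is graded by the affine root lattice, and $t$ has weight $r\delta$. An element of this lattice vanishes on $\h=\sum\C h_i$ exactly when it lies in $\Z\delta$. Put
\[
S=\{i\in\I\mid s_i>0\},\qquad X=\I\setminus S,\qquad \hgt\Big(\sum n_i\alpha_i\Big)=\sum_{i\in S}n_i,\qquad \nu=\hgt(r\delta).
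\]
The Lie algebra $\p$ depends only on the diagram and on $S$. We have $2\le\nu\le m$, and $\nu=m$ when all $s_i\le1$. The algebra $\fl$ is reductive with Dynkin diagram $X$, and it is semisimple exactly when $|S|=1$. Let $w_X$ be the longest element of its Weyl group.

By \cite{GL76}, each homology group $H_j(\fu)$ is a finite-dimensional semisimple $\fl$-module. Moreover,
\[
V:=H_1(\fu)=\bigoplus_{i\in S}V_i,
\]
where $V_i$ is simple of lowest weight $\alpha_i$. The simple constituents of $H_2(\fu)$ have the lowest weights
\begin{equation}\label{eq:beta}
\beta_{ij}=(1-c_{ij})\alpha_i+\alpha_j,\qquad i\in S,\quad j\ne i,\quad c_{ij}<0\text{ or }j\in S,
\end{equation}
and each such weight occurs once. In particular, $(V^*)^\fl=0$.

The Killing form extends to a perfect pairing $\cL\times\cL\to\C[t^{\pm1}]$, under which the $\C[t]$-lattice dual to $\p$ is $t^{-1}\fu$. Its constant term identifies $\cL/\p$ with the graded dual $\fu^*$.

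\subsection{Invariant forms}
Define $d_1,d_2,d_3$ by Table~\ref{tab}. In all cases not listed, set $d_1=d_2=d_3=0$. Also set $d_k=0$ for $k=0$ and $k\ge4$.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
&\g&r&\nu&\fl&V&(d_1,d_2,d_3)\\\hline
\mathrm I&\text{any}&1,2&2&\text{semisimple}&\g/\fl&(0,0,1)\\
\mathrm{II}&\text{any}&1&2&\text{not semisimple}&\g/\fl&(0,1,1)\\\hline
\mathrm{III}&\mathfrak{sl}_{a+2b},\ a\ne2&2&4&\mathfrak{so}_a\oplus\mathfrak{sp}_{2b}&\C^a\otimes\C^{2b}&(0,1,0)\\
\mathrm{IV}&\mathfrak{sl}_{2+2b}&2&4&\mathfrak{so}_2\oplus\mathfrak{sp}_{2b}&\C^2\otimes\C^{2b}&(1,1,0)\\
\mathrm{V}&\mathfrak{so}_{2\ell+2},\ \ell\ge3&2&4&\mathfrak{gl}_\ell&\C^\ell\oplus(\C^\ell)^*&(1,1,0)\\
\mathrm{VI}&\mathsf E_6&2&4&\mathfrak{sl}_2\oplus\mathfrak{so}_7&\C^2\otimes\C^8&(0,1,0)\\\hline
\mathrm{VII}&\mathfrak{so}_8&3&3&\mathsf G_2&\C^7&(1,0,0)\\
\mathrm{VIII}&\mathfrak{so}_8&3&6&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&\C^2\otimes\C^2&(1,0,0)\\
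\mathrm{IX}&\mathfrak{so}_8&3&9&\mathfrak{gl}_2&\C\oplus\C^2&(1,0,0)\\\hline
\end{array}
\]
\caption{Twisted current algebras with nontrivial deformations ($a,b\ge1$).}\label{tab}
\end{table}

In rows IV and V, the set $S$ consists of the two short simple roots of mark $1$. In rows VII, VIII and IX it is $\{0\}$, $\{1\}$ and $\{0,1\}$, respectively, where $\alpha_0,\alpha_1$ are the short simple roots of $\mathsf D_4^{(3)}$ and $\delta=\alpha_0+2\alpha_1+\alpha_2$.

\begin{lem}\label{lem:forms}
We have $\dim(\Lambda^2V^*)^\fl=d_2$. Outside row \emph{IX}, we have $\dim(S^2V^*)^\fl=d_1+d_3$. In rows \emph{I--VIII}, $d_1+d_2+d_3=|S|$, and there are a diagram automorphism $\tau$ with $\tau^2=\mathrm{id}$ and a multiple $\delta'$ of $\delta$ with $\hgt\delta'=2$ such that
\begin{equation}\label{eq:tau}
S=\{i,\tau i\},\qquad w_X\alpha_{\tau i}=\delta'-\alpha_i\quad(i\in S),\qquad w_X\alpha_{\tau k}=-\alpha_k\quad(k\in X).
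\end{equation}
\end{lem}

\begin{proof}
The modules $V_i$ and $V_j$ are dual exactly when $\delta'=\alpha_i+w_X\alpha_j$ lies in $\Z\delta$. This forces $S=\{i,j\}$, possibly with $i=j$, and $\sum_{k\in S}a_k\le2$. The isometry $-w_X$ then permutes the simple roots modulo $\delta$, which defines $\tau$. If $i=j$, there is one invariant form up to a scalar. If $i\neq j$, there is one symmetric and one skew-symmetric form.

If $\nu=2$, the Killing form is a symmetric form on $V$. The other subsets with sum of marks at most two occur in twisted types, and we go through them.

The vertices of mark $2$ in $\mathsf A^{(2)}_{2\ell}$ and $\mathsf A^{(2)}_{2\ell-1}$ give row III. In $\mathsf A^{(2)}_{2\ell-1}$, the only two vertices of mark $1$ and equal length give row IV. In $\mathsf D^{(2)}_{\ell+1}$ with $i<j$, the module $V_i$ involves the vector representation of the factor $\mathfrak{so}_{2i+1}$, and $V_j$ involves that of the other factor $\mathfrak{so}_{2(\ell-j)+1}$. Thus duality requires $(i,j)=(0,\ell)$. In $\mathsf E_6^{(2)}$ and $\mathsf D_4^{(3)}$ the two vertices of mark $1$ have different lengths. The single vertices give rows VI--VIII, together with the modules $S^2\C^4\otimes\C^2$ and $S^3\C^3$, which are not self-dual. The symmetry of each form is read off from $V$.
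\end{proof}

\subsection{Filtered deformations}
Give $\U=\U(\p)$ the grading by degree in $z$. A \emph{filtered deformation} of $\U$ is an algebra with an increasing exhaustive filtration, indexed by $\Z_{\ge0}$, and an identification of its associated graded algebra with $\U$. An \emph{equivalence} is a filtered isomorphism inducing the identity on $\U$. A deformation is \emph{trivial} if it is equivalent to $\U$.

After splitting the filtration, a deformation is an associative product $\mu_0+\sum_{n>0}\mu_n$ on $\U$, where $\mu_0$ is the original product and $\mu_n$ has degree $-n$. An equivalence is then a map $\mathrm{id}+\sum_{n>0}g_n$ with $g_n$ of degree $-n$. Let
\[
\D=\bigoplus_{n>0}HH^2(\U)_{-n}
\]
be the negative part of the graded Hochschild cohomology. The following lemma is standard; cf.\ \cite{Ger64}.

\begin{lem}\label{lem:def}
Suppose that $\D$ is concentrated in degree $-N$. Every deformation is equivalent to one with $\mu_n=0$ for $0<n<N$. Two deformations of this form are equivalent if and only if their classes $[\mu_N]\in\D$ agree. In that case the equivalence can be chosen with $g_n=0$ for $n<N$.
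\end{lem}

\begin{proof}
If two products agree below order $n$, their difference in order $n$ is a cocycle. When it is a coboundary, it is removed by some $\mathrm{id}+g_n$. An infinite composition of such maps is finite on each graded piece. This proves everything except the invariance of $[\mu_N]$.

Suppose that an equivalence between two such products has first nonzero term $g_n$ with $n<N$. Then $g_n$ is a locally nilpotent derivation of $\U$. Transporting one product by $\exp(-g_n)$ changes it only in orders greater than $N$, and removes $g_n$. After finitely many steps the equivalence starts in order $N$, so the two cocycles $\mu_N$ differ by a coboundary.
\end{proof}

For a $\p$-module $M$ that is a sum of finite-dimensional simple $\fl$-modules, set
\[
\sH^j(M)=H^j(\fu,M)^{\fl}.
\]
The minimal graded free resolution of $\C$ over $\U(\fu)$ can be chosen $\fl$-equivariant. Hence $\sH^\bullet(M)$ is computed, naturally in $M$, by a complex
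\begin{equation}\label{eq:complex}
\Hom_\fl(H_0(\fu),M)\longrightarrow\Hom_\fl(H_1(\fu),M)\longrightarrow\Hom_\fl(H_2(\fu),M)\longrightarrow\cdots.
\end{equation}
In particular, $\sH^j$ commutes with direct limits and with flat extensions of scalars.

\begin{lem}\label{lem:HH}
We have $\D=\bigoplus_{k\ge0}\D_k$, where $\D_k$ is the negative-degree part of $\sH^2(S^k\p)$.
\end{lem}

\begin{proof}
We have $HH^2(\U)=H^2(\p,\U)$, and the adjoint module $\U$ is $\bigoplus_kS^k\p$ by symmetrization. The Hochschild--Serre spectral sequence for $\fu\subset\p$ has terms $H^a(\fl)\otimes\sH^b(S^k\p)$. The row $b=0$ vanishes in negative degrees. If $|S|=1$, then $H^1(\fl)=H^2(\fl)=0$. If $|S|\ge2$, then for $n>0$ the weight $\alpha_i-n\delta$ has a negative coordinate in $S$, so it does not occur in $S^k\p$. The row $b=1$ then vanishes in negative degrees too. In either case only $\sH^2(S^k\p)$ contributes.
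\end{proof}

The space $\sH^2(S^k\p)$ is graded by $\Z\delta$, and $\D_k$ is its part with weights in $\Z_{<0}\delta$. It therefore depends on $S$ but not on the values of the $s_i$.

\section{Main results}\label{sec:main}

\subsection{The classification}
We keep the assumptions $\g\ne\mathfrak{sl}_2$ and $\sigma\ne\mathrm{id}$.

\begin{thm}\label{thm:main}
The equivalence classes of filtered deformations of $\U(\g[z]^\sigma)$ are in bijection with $\D$, and $\dim\D_k=d_k$ for all $k$. In particular:
\begin{enumerate}
\item A nontrivial deformation exists exactly in the cases of Table~\ref{tab}.
\item Outside row \emph{IX}, the space $\D$ is isomorphic to $(V^*\otimes V^*)^\fl$.
\end{enumerate}
\end{thm}

The uniqueness part of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:def} and the next result.

\begin{thm}\label{thm:bound}
We have $\dim\D_k\le d_k$ for all $k$. The space $\D$ is concentrated in weight $-\delta'$ in rows \emph{I--VIII}, and in weight $-\delta$ in row \emph{IX}.
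\end{thm}

Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}, and Theorem~\ref{thm:main} in Section~\ref{sec:exist}.

\subsection{Rigidity and uniqueness}

\begin{cor}\label{cor:rigid}
If $\sigma$ is inner, then $\U(\g[z]^\sigma)$ has a nontrivial filtered deformation if and only if $\nu=2$. In particular, there is none if $\g=\mathfrak{sl}_N$ and $\sigma$ is conjugation by a matrix with at least three distinct eigenvalues. For arbitrary $\sigma$, a deformation whose class lies outside $\D_1$ exists exactly in rows \emph{I--VI}, and so only for $\nu\in\{2,4\}$.
\end{cor}

\begin{proof}
Inner automorphisms are those with $r=1$. For $\mathfrak{sl}_N$ all marks are then $1$, and $|S|$ is the number of distinct eigenvalues. The rest is read off from Table~\ref{tab}.
\end{proof}

\begin{cor}\label{cor:unique}
If $\g^\sigma$ is semisimple, then $\U(\g[z]^\sigma)$ has at most one nontrivial filtered deformation up to isomorphism of filtered algebras. If in addition $\sigma$ is an involution, it has exactly one.
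\end{cor}

\begin{proof}
Here $\dim\D\le1$, with equality in row I. The automorphisms of $\U$ that rescale $z$ act transitively on $\D\setminus\{0\}$.
\end{proof}

\begin{rem}
By the PBW theorem of \cite{Lu26}, twisted Yangians are among the deformations in rows I and II. Row II also contains the Yangians shifted by a minuscule coweight \cite{BK06,KWWY14}. By Corollary~\ref{cor:unique}, two nontrivial models of a twisted Yangian in row I are isomorphic as soon as both have the PBW property. We have not found the nonlinear deformations of rows III--VI in the literature. Our construction proves that they exist, but we do not give closed formulas for their relations.
\end{rem}

\section{Proof of Theorem \ref{thm:bound}}\label{sec:bound}

In this section we may and do assume that $s_i\in\{0,1\}$. Thus degree equals height, $m=\nu$, and $[\fu,\fu]$ is the part of $\cL$ of degree at least two.

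\subsection{The cases $k=0$ and $k=1$}\label{ssec:linear}
The weights \eqref{eq:beta} satisfy
\begin{equation}\label{eq:length}
|\beta_{ij}|^2=(1-c_{ij})|\alpha_i|^2+|\alpha_j|^2>0.
\end{equation}
Hence $\beta_{ij}\notin\Z\delta$, and $\D_0=0$.

A nonzero map of weight $-n\delta$, with $n>0$, from a constituent of $H_2(\fu)$ to $\p$ requires $\beta_{ij}-n\delta$ to be a real root of $\p$. Such a map is unique up to a scalar. Since $\beta_{ij}$ is not a root and the real roots are stable under translation by $r\delta$, we must have $r\ge2$. Normalize the shortest roots to have squared length $1$. The squared lengths of real roots lie in $\{1,2,4\}$ in type $\mathsf A_{2\ell}^{(2)}$, and in $\{1,r\}$ otherwise.

Suppose $c_{ij}=0$, so that $i,j\in S$. The coordinates of $\beta_{ij}-n\delta$ in $S$ must be nonnegative, whence $S=\{i,j\}$ and $n=a_i=a_j=1$. This excludes $\mathsf A^{(2)}_{2\ell}$, which has only one vertex of mark $1$. By \eqref{eq:length}, $r=2$ and both roots are short. These are rows IV and V.

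Suppose $c_{ij}<0$. In type $\mathsf A^{(2)}_{2\ell}$ we get $|\beta_{ij}|^2\ge5$, which is impossible. In the other types \eqref{eq:length} forces $r=3$ and $\{i,j\}=\{0,1\}$. Long roots of $\mathsf D_4^{(3)}$ have period $3\delta$, and
\begin{equation}\label{eq:triality}
\beta_{01}-2\delta=-3\alpha_1-2\alpha_2,\qquad\beta_{10}-\delta=-\alpha_2.
\end{equation}
The first weight contributes only for $S=\{0\}$, and the second only for $S=\{1\}$ and $S=\{0,1\}$. These are rows VII--IX. Hence $\dim\D_1\le d_1$, with the asserted weights.

\subsection{Modules supported at points}
In this subsection we extend scalars to an algebraically closed field $\K\supset\C$. All modules are semisimple over $\fl$. A $\p$-module is \emph{supported at} $y\in\K$ if it is a union of finite-dimensional submodules, each killed by some $(t-y)^n\p$. For $y\ne0$, a choice of $z=(y+u)^{1/m}$ gives
\[
\fu/(t-y)^n\fu=\p/(t-y)^n\p\cong\g[u]/u^n\g[u],\qquad u=t-y.
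\]
Write $\p_y=\p/(t-y)\p$ for all $y\in\K$.

\begin{lem}\label{lem:kunneth}
Let $M_y$ be supported at $y$, for $y$ in a finite subset of $\K$. The cup product
\[
\bigotimes_y\sH^\bullet(M_y)\longrightarrow\sH^\bullet\Big(\bigotimes_yM_y\Big)
\]
is bijective in degrees $0$ and $1$. For two points it is injective on $\sH^1\otimes\sH^1$. If $y\ne0$, then $\sH^j(M_y)=H^j(\g[u],M_y)$ for $j\le1$.
\end{lem}

\begin{proof}
We may assume that the modules are finite-dimensional. Since $\sH^1(\K)=(V^*)^\fl=0$, we may also assume that $0$ is one of the points. Choose $f\in\K[t]$, with exactly these roots, such that $f\p$ kills $M=\bigotimes M_y$. From $[\fu,\fu]\supset t\fu$ we get $[f^n\fu,f^n\fu]\supset f^{2n+1}\fu$.

If the coboundary of a $1$-cochain factors through $\fu/f^n\fu$, then the cochain vanishes on $[f^n\fu,f^n\fu]$. It follows that
\[
\varinjlim_nH^j(\fu/f^n\fu,M)\longrightarrow H^j(\fu,M)
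\]
is bijective for $j\le1$ and injective for $j=2$. By the Chinese remainder theorem, $\fu/f^n\fu$ is a direct sum of Lie algebras indexed by the points, so the K\"unneth formula applies on the left. On a summand with $y\neq0$, the algebra $\fl$ acts through elements of that summand, hence trivially on its cohomology. Taking $\fl$-invariants gives all the assertions.
\end{proof}

Let $d=z\partial_z$. It is an $\fl$-invariant $1$-cocycle on $\fu$ with values in $\p$.

\begin{lem}\label{lem:one}
For every $y\in\K$ we have $\sH^0(\p_y)=0$, and the class of $d$ in $\sH^1(\p_y)$ is nonzero.
\end{lem}

\begin{proof}
For $y\ne0$, the module $\p_y$ is the adjoint module of $\g$. Coboundaries vanish on $(t-y)\fu$, whereas $d$ does not.

For $y=0$ we have $\p_0\cong t^{-1}\p/\p\subset\fu^*$, and $(\fu^*)^\p=(V^*)^\fl=0$. Suppose that $d$ agrees with $\ad h$ modulo $t\p$. We can take $h$ to be $\fl$-invariant and of degree zero, so $h$ is central in $\fl$. As $m\ge2$, no $e_i$ lies in $t\p$, and therefore $\alpha_i(h)=s_i$ for all $i$. This contradicts $\delta(h)=0$.
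\end{proof}

In the next proof, Cartan currents shift degrees as in \cite{Lev93}.

\begin{lem}\label{lem:generic}
Let $y_1,\dots,y_k$ be distinct and nonzero, and let $M=\bigotimes_a\p_{y_a}$. Then $\sH^2(M)=0$ for $k\ge3$, and $\dim\sH^2(M)\le1$ for $k=2$.
\end{lem}

\begin{proof}
Let $\fn=\prod_a(t-y_a)\,\fu$. Then $\fu/\fn=\g^{\oplus k}$ is semisimple, $M$ is a simple module over it, and $H_1(\fn)$ is finite-dimensional. The Hochschild--Serre spectral sequence and Whitehead's lemmas give an injection
\[
\sH^2(M)\hookrightarrow\Hom_\p(H_2(\fn),M).
\]
Let $\theta$ be an $\h$-weight of $\g$ of maximal length. It has multiplicity one. The weight $k\theta$ occurs in $M$, but for $k\geq3$ it does not occur in $\Lambda^2\fn$. This proves the first claim.

For $k=2$, the $2\theta$-weight space of $H_2(\fn)$ is a quotient of $\Lambda^2\fn_\theta$, and $\fn_\theta$ is free of rank one over $\K[t]$. Identify $\Lambda^2\fn_\theta$ with the antisymmetric polynomials in $t_1,t_2$. For $h\in\h$, the element $ht^n$ acts by $\theta(h)(t_1^n+t_2^n)$. Hence this space is generated by $t_1-t_2$ under $\h[t]$. A homomorphism to the simple module $M$ is thus determined by the image of one vector, and that image lies in the line $M_{2\theta}$.
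\end{proof}

We also need to understand collisions of two or three points. Write $E(v)=\K[v^{\pm1}]/\K[v]$. For $x\in\g$, let $x_a$ denote its action on the $a$-th tensor factor.

\begin{lem}\label{lem:collide}
\begin{enumerate}
\item Let $xf(u)\in\g[u]$ act on $N=\g^{\otimes2}\otimes E(v)$ by $f(v)x_1+f(-v)x_2$. The flip, which exchanges the two factors $\g$ and sends $v$ to $-v$, acts by $-1$ on $H^0(\g[u],N)$ and on $H^1(\g[u],N)$.
\item Let $xf(u)$ act on $\g^{\otimes3}\otimes E(v)\otimes E(w)$ by $f(0)x_1+f(v)x_2+f(w)x_3$. Every invariant vector is killed by $v$ and $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite{GL76}, $u\g[u]$ is generated in degree one, and since $\g\ne\mathfrak{sl}_2$ its space $R$ of defining relations lies in degree two. The two groups are therefore computed by
\[
C^0\otimes E(v)\xrightarrow{\ vD_0\ }C^1\otimes E(v)\xrightarrow{\ vD_1\ }C^2\otimes E(v),
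\]
where $C^0=(\g^{\otimes2})^\g$, $C^1=\Hom_\g(\g,\g^{\otimes2})$, $C^2=\Hom_\g(R,\g^{\otimes2})$, and the $D_j$ do not involve $v$.

The complex $(C^\bullet,D)$ computes the low-degree cohomology of the tensor product of the adjoint evaluation modules at $u=1$ and $u=-1$. The proof of Lemma~\ref{lem:kunneth}, applied to $\g[u]$, shows that it is exact at $C^0$ and $C^1$. Thus
\[
H^0=C^0v^{-1},\qquad H^1=(C^1/D_0C^0)\,v^{-1}.
\]
The line $C^0$ is spanned by the symmetric Casimir tensor $\Omega$, and $D_0C^0$ is the line $\Hom_\g(\g,\Lambda^2\g)$. So the exchange of factors is trivial on $C^0$ and on $C^1/D_0C^0$, while $v^{-1}$ changes sign.

(2) The invariants are graded by total pole order and stable under $v$ and $w$. If the claim fails, there is a nonzero invariant $\phi\,v^{-2}w^{-1}+\psi\,v^{-1}w^{-2}$. Invariance under $xu$ says that $x_2\phi+x_3\psi=0$. Contract the first factor with a linear form and identify $\g\otimes\g$ with $\operatorname{End}\g$. We obtain endomorphisms with
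\[
[x,\phi'(y)]=\psi'([x,y])\qquad(x,y\in\g).
\]
So $\phi'(y)$ commutes with the centralizer of $y$. If $y$ is conjugate to a fundamental coweight, this means $\phi'(y)\in\K y$. Such a conjugacy class is connected and spans $\g$. Hence $\phi'$ is a scalar, and $\psi'=\phi'$. It follows that $\phi=\psi\in\g\otimes\Omega$, and $\g$-invariance gives $\phi=\psi=0$, a contradiction.
\end{proof}

\subsection{Localization}
Fix $k\ge2$. The module $P=\p^{\otimes k}$ is free of finite rank over $A=\C[t_1,\dots,t_k]$, and $\p$ acts $A$-linearly. The complex \eqref{eq:complex} for $P$ consists of finite free $A$-modules, and
\[
\sH^2(S^k\p)=\sH^2(P)^{\mathfrak S_k}.
\]
Let $\fq\subset A$ be a prime of codimension $c$. The local cohomology of $A_\fq$ is concentrated in degree $c$; call it $E_\fq$. There is therefore a spectral sequence
\begin{equation}\label{eq:ss}
H^a_\fq\big(\sH^b(P)_\fq\big)\Longrightarrow\sH^{a+b-c}(P\otimes_AE_\fq).
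\end{equation}
Call an index $a$ \emph{isolated} at $\fq$ if $t_a-t_b\notin\fq$ for all $b\ne a$. The geometric fiber of $P$ at $\fq$ is a tensor product of modules $\p_y$, and $E_\fq$ is a union of $A_\fq$-modules of finite length. Lemmas~\ref{lem:kunneth} and~\ref{lem:one} give
\begin{equation}\label{eq:isolated}
\begin{aligned}
\sH^0(P\otimes_A E_\fq)&=0\quad\text{if some index is isolated at }\fq,\\
\sH^1(P\otimes_A E_\fq)&=0\quad\text{if two indices are isolated at }\fq.
\end{aligned}
\end{equation}
Taking $\fq=0$ shows that $\sH^0(P)=0$ and that $\sH^1(P)$ is a torsion module.

\subsection{The case $k\ge3$}

\subsubsection*{\bf Step 1}
We show that $\sH^1(P)=0$. If $\fq$ is an associated prime, then $\sH^{1-c}(P\otimes_A E_\fq)\neq0$ by \eqref{eq:ss}, so $c=1$. Since $k\ge3$, some index is isolated at $\fq$. This contradicts \eqref{eq:isolated}. Consequently
\begin{equation}\label{eq:H2loc}
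H^0_\fq\big(\sH^2(P)_\fq\big)=\sH^{2-c}(P\otimes_AE_\fq)\qquad\text{for every prime }\fq.
\end{equation}

\subsubsection*{\bf Step 2}
Let $\xi\in\sH^2(P)$ be a nonzero $\mathfrak S_k$-invariant class, and let $\fq$ be a minimal prime of its support. Then $\xi$ defines a nonzero element of \eqref{eq:H2loc}. Lemma~\ref{lem:generic} excludes $c=0$. By \eqref{eq:isolated}, up to a permutation of the indices, only three cases remain:
\begin{enumerate}
\item[(a)] $k=3$ and $\fq=(t_1-t_2)$;
\item[(b)] $k=4$ and $\fq=(t_1-t_2,\,t_3-t_4)$;
\item[(c)] $k=3$ and $\fq=(t_2-t_1,\,t_3-t_1)$.
\end{enumerate}
In (a) and (b), put $y=(t_1+t_2)/2$ and $v=(t_1-t_2)/2$. After an extension of scalars, $P\otimes_A E_\fq$ is the tensor product of the module $N$ of Lemma~\ref{lem:collide}(1), supported at $y$, and a module supported at another point. By Lemmas~\ref{lem:kunneth} and~\ref{lem:collide}(1), the transposition $(12)$ acts on \eqref{eq:H2loc} by $-1$. This contradicts the invariance of $\xi$.

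Hence $\sH^2(S^k\p)=0$ for $k\ge4$, and every class in $\sH^2(S^3\p)$ is supported on the diagonal $\Delta=\{t_1=t_2=t_3\}$.

\subsubsection*{\bf Step 3}
Let $k=3$, and put $v=t_2-t_1$ and $w=t_3-t_1$. The spectral sequence \eqref{eq:ss}, taken now with supports in $\Delta$, identifies the classes supported on $\Delta$ with $\sH^0(P\otimes_AH^2_\Delta(A))$. The module $P\otimes_AH^2_\Delta(A)$ is free over $\C[t_1]$. We may thus apply Lemma~\ref{lem:collide}(2) over an algebraic closure of $\C(t_1)$, and we find that its invariants are
\[
\big(\p\otimes_{\C[t]}\p\otimes_{\C[t]}\p\big)^\p\,v^{-1}w^{-1}.
\]
The group $\mathfrak S_3$ acts on the class $v^{-1}w^{-1}$ through the determinant of the normal space of $\Delta$, that is, by the sign character. Therefore
\[
\sH^2(S^3\p)\cong\big(\Lambda^3_{\C[t]}\p\big)^\p\,v^{-1}w^{-1}.
\]
Let $\gamma\in\Lambda^3\g$ be the invariant tensor dual to the form $([x,y],x')$. The right-hand side has a basis consisting of the elements $t^{2-n}\gamma\,v^{-1}w^{-1}$ with $t^{2-n}\gamma\in\Lambda^3_{\C[t]}\p$. Such an element has weight $-nr\delta$. Pairing with the dual lattice $t^{-1}\fu$ turns the condition into
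\[
t^{-n}[\fu,\fu]\subset\p.
\]
The lowest degree in $[\fu,\fu]$ is two, so this says $n\nu\le2$. For $n>0$ it holds only when $n=1$ and $\nu=2$. Thus $\dim\D_3=d_3$, with the asserted weight.

\subsection{The case $k=2$}
Since $\sH^1(P)$ has dimension at most one, its second local cohomology vanishes. By \eqref{eq:ss} we have surjections
\begin{equation}\label{eq:surj}
\sH^{2-c}(P\otimes_AE_\fq)\twoheadrightarrow H^0_\fq\big(\sH^2(P)_\fq\big).
\end{equation}
By \eqref{eq:isolated}, $\sH^2(P)_\fq$ is then torsion-free for every prime $\fq\ne(t_1-t_2)$ of codimension one. Let $\xi\in\D_2$ be homogeneous.

\subsubsection*{\bf Step 1}
We show that $\xi$ is a torsion element. Consider the class of degree zero
\[
\kappa=d\cup d,\qquad\kappa(x,y)=dx\otimes dy-dy\otimes dx.
\]
The centralizer of $\h$ in $\g$ is a Cartan subalgebra \cite[Lemma~8.1]{Kac90}. So the centralizer $\fa$ of $\h$ in $\p$ is abelian and free of rank at least two over $\C[t]$. Restrict cocycles to $\fa\cap\fu$, and project each factor $\p$ onto its zero weight space $\fa$. This gives an $A$-linear map to a torsion-free module,
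\[
\res:\sH^2(P)\longrightarrow\Hom\big(\Lambda^2(\fa\cap\fu),\fa\otimes\fa\big).
\]
For $0\ne h\in\h$ we have
\begin{equation}\label{eq:res}
(\res\kappa)(ht,ht^2)=2m^2\,t_1t_2(t_2-t_1)\,h\otimes h.
\end{equation}
Hence $\kappa$ is not torsion, and $\sH^2(P)$ has rank one by Lemma~\ref{lem:generic}.

Suppose that $\xi$ is not torsion. Then $g\xi-f\kappa$ is torsion for some coprime homogeneous $f,g\in A$, and $g$ is not constant because $\xi$ has negative degree. Thus $g$ divides every value of $\res\kappa$ in the free module $\fa\otimes\fa$. If $x,y\in\fa\cap\fu$ are homogeneous and independent over $\C[t]$, then $\kappa(x,y)$ is nonzero modulo $t_1-t_2$. Together with \eqref{eq:res}, this shows that $g$ divides $t_1t_2$.

Say $t_1$ divides $g$, and let $\fq=(t_1)$. The module $\sH^2(P)_\fq$ is torsion-free and $f$ is a unit in $A_\fq$, so $\kappa\in t_1\sH^2(P)_\fq$. Then $\kappa$ maps to zero in the cohomology of the fiber $\p_0\otimes\p_{t_2}$. This contradicts Lemmas~\ref{lem:kunneth} and~\ref{lem:one}.

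\subsubsection*{\bf Step 2}
Being torsion, $\xi$ vanishes at all primes of codimension one other than $(t_1-t_2)$. It vanishes at $(t_1-t_2)$ too, since the flip acts there by $-1$ on the torsion, by \eqref{eq:surj} and Lemma~\ref{lem:collide}(1). As $\xi$ is homogeneous, it is supported at the origin.

For $\fq=(t_1,t_2)$ we have
\[
P\otimes_AE_\fq=(\cL/\p)\otimes(\cL/\p)=\fu^*\otimes\fu^*.
\]
The flip acts on this module as minus the exchange of factors; the sign comes from the top term of the \v Cech complex. By \eqref{eq:surj}, $\xi$ is the image of a $\p$-invariant skew-symmetric form $\omega$ on $\fu$. The trilinear form $\omega([x,y],x')$ is antisymmetric in $x,y$ and symmetric in $y,x'$, so it is zero. Thus $\omega\in(\Lambda^2V^*)^\fl$.

By Lemma~\ref{lem:forms}, $\dim\D_2\le d_2$, and $\D_2$ has weight $-\delta'$. This proves Theorem~\ref{thm:bound}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:exist}

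By Theorem~\ref{thm:bound} and Lemma~\ref{lem:def}, equivalence classes of deformations inject into $\D$. It remains to show, in each row of Table~\ref{tab}, that $\dim\D=d_1+d_2+d_3$ and that every class occurs.

The correction terms of the products constructed below lower weights by positive multiples of $\delta$. They therefore define filtered deformations for every choice of the $s_i$ with the given $S$. We continue to assume $s_i\in\{0,1\}$. Until \S\ref{ssec:IX} we consider rows I--VIII.

\subsection{Quantum symmetric pairs}
Let $\bU=\bU^-\bU^+\bU^0$ be the quantum affine algebra of type $\mathsf X_N^{(r)}$ over $\C(q)$. Its generators are $E_k,F_k$ and $K_\beta$, with $\beta$ in the root lattice. Put $K_k=K_{\alpha_k}$ and $q_k=q^{(\alpha_k,\alpha_k)/2}$, where the form is scaled so that these exponents are integers. For $a=-c_{ij}$, let
\[
\Ser_{ij}(x,y)=\sum_{p=0}^{a+1}(-1)^p\begin{bmatrix}a+1\\p\end{bmatrix}_{q_i}x^{a+1-p}\,y\,x^p.
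\]
Let $\mathcal H$ be generated by the $E_k$ with $k\in X$ and the $K_\beta$ with $\hgt\beta=0$. Then $\mathcal A=\bU^-\mathcal H$ is a subalgebra of $\bU$.

Take $\tau$ from Lemma~\ref{lem:forms}, and let $T_{w_X}$ be the braid group operator built from Lusztig's $T''_{k,1}$. For parameters $\varsigma_i\in\C(q)^\times$, $i\in S$, set
\[
G_i=T_{w_X}(E_{\tau i})K_i^{-1},\qquad B_i=F_i+\varsigma_iG_i\quad(i\in S),\qquad B_k=F_k\quad(k\in X).
\]
For a word $J$ in $\I$, write $F_J$ and $B_J$ for the corresponding products. Put $Y_{ij}=\Ser_{ij}(B_i,B_j)$. We use the following known result.

\begin{prop}[{\cite[\S\S5--6]{Kol14}, \cite{KY21}}]\label{prop:kolb}
For $k\in X$ and $j\in\I$ we have $[E_k,B_j]=[E_k,F_j]$. Each $Y_{ij}$ is a sum of elements $B_Jh$, where $h\in\mathcal H$ and $J$ has fewer letters from $S$ than the words of $\Ser_{ij}$.
\end{prop}

Let us check that it applies. By \eqref{eq:tau}, $\tau$ acts on $X$ as $-w_X$. If $\tau i=i$ for some $i\in S$, then $X\cup\{i\}$ is the whole affine diagram, so it has no component of type $\mathsf A_2$. Hence $(X,\tau)$ is a generalized Satake diagram in the sense of \cite{RV20}, which is the setting of \cite{KY21}. The lattice fixed by $-w_X\tau$ is the kernel of $\hgt$. There is no constraint on the $\varsigma_i$, because $(\alpha_i,w_X\alpha_{\tau i})=-(\alpha_i,\alpha_i)\ne0$.

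Choose a set $\mathcal J$ of words such that the $F_J$, $J\in\mathcal J$, specialize to a basis at $q=1$. They form a basis of $\bU^-$. The component of $B_J$ of lowest height is $F_J$, so the $B_J$, $J\in\mathcal J$, are independent over $\mathcal H$. By Proposition~\ref{prop:kolb} and induction on the number of letters from $S$, there is a unique expansion
\begin{equation}\label{eq:rho}
Y_{ij}=\sum_{J\in\mathcal J}B_Jh_J,\qquad\text{and we set}\qquad\rho_{ij}=\sum_{J\in\mathcal J}F_Jh_J\in\mathcal A.
\end{equation}
The weights of $F_i$ and $G_i$ differ by $\delta'$. So the weights of $\rho_{ij}$ lie in $-\beta_{ij}+\Z_{>0}\delta'$, where we use the formula \eqref{eq:beta} for all $i\ne j$.

\subsection{The Serre elements}

\begin{lem}\label{lem:nonzero}
\begin{enumerate}
\item If $S=\{i\}$ and $c_{ij}<0$, then $\rho_{ij}\ne0$.
\item If $|S|=2$, then the family of all $\rho_{ij}$ is given by an injective linear function of $\varsigma\in\C(q)^2$.
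\end{enumerate}
\end{lem}

\begin{proof}
Let $r_k$ and ${}_kr$ be Lusztig's skew derivations, so that
\[
[x,F_k]=\frac{r_k(x)K_k-K_k^{-1}\,{}_kr(x)}{q_k-q_k^{-1}}\qquad(x\in\bU^+).
\]
The element $T_{w_X}(E_{\tau i})$ is killed by $r_k$ for $k\in X$ by \cite[38.1.6]{Lus93}, and for $k\in S\setminus\{\tau i\}$ by weight. It is not killed by all $r_k$, by \cite[1.2.15]{Lus93}. Hence
\[
Z_i=\frac{r_{\tau i}(T_{w_X}(E_{\tau i}))\,K_{\tau i}K_i^{-1}}{q_i-q_i^{-1}}
\]
is a nonzero element of $\mathcal H$. We bring $Y_{ij}$ into the order $\bU^-\bU^+\bU^0$ by means of
\begin{equation}\label{eq:contract}
G_iF_k=q^{(\alpha_i,\alpha_k)}\big(F_kG_i+[T_{w_X}(E_{\tau i}),F_k]K_i^{-1}\big).
\end{equation}
For $k=\tau i$, the last summand lies in $Z_i+\bU^+K_i^{-1}K_{\tau i}^{-1}$. We call the term $Z_i$ a contraction.

(1) Put $a=-c_{ij}$. Consider the component of $Y_{ij}$ in $\bU^-_{-(a-1)\alpha_i-\alpha_j}\bU^+_{w_X\alpha_i-\alpha_i}$ with trivial $\bU^0$-part. It comes from words with one letter $G_i$, contracted with one later letter $F_i$. So it equals $\varsigma_iq_i^2\,\Xi Z_i$, where $\Xi$ is a combination of the independent monomials $F_i^{a-1-p}F_jF_i^p$. Only the first three terms of $\Ser_{ij}$ contribute to $F_i^{a-1}F_j$. By \eqref{eq:contract}, its coefficient in $\Xi$ is
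\[
\sum_{1\le x<y\le a+1}q_i^{2(y-x-1)}-q_i^{-1}[a]_{q_i}[a+1]_{q_i}+\begin{bmatrix}a+1\\2\end{bmatrix}_{q_i}.
\]
The lowest term of this Laurent polynomial is $-q_i^{-2a}$. Hence $Y_{ij}\ne0$.

(2) Let $S=\{i,j\}$. By weight, only $\rho_{ij}$ and $\rho_{ji}$ can be nonzero. The roots $\alpha_i,\alpha_j$ have equal length and $\g\ne\mathfrak{sl}_2$, so $c_{ij}\in\{0,-1\}$. The words $J$ in \eqref{eq:rho} then have at most one letter from $S$. Therefore $\rho_{ij}$ is the component of $Y_{ij}$ in $\mathcal A$ with respect to the triangular decomposition. This component comes from exactly one contraction, and \eqref{eq:contract} gives
\[
\rho_{ij}=\begin{cases}\varsigma_iZ_i-\varsigma_jZ_j,&c_{ij}=0,\\[2pt]
\varsigma_i\,[2]_{q_i}(1-q_i^2)\,F_iZ_i+\varsigma_j\,(q_i^{-4}-1)\,F_iZ_j,&c_{ij}=-1.\end{cases}
\]
The elements $Z_i$ and $Z_j$ have different $\bU^0$-parts, so they are independent.
\end{proof}

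\subsection{The limit $q\to1$}
Put $q=1+\epsilon^4$ and $\mathcal O=\C[\epsilon]_{(\epsilon)}$, and extend scalars to $\C(\epsilon)$. Let $\mathcal H_{\mathcal O}$ be the $\mathcal O$-algebra generated by the $E_k$, $K_\beta$ and $(K_\beta-1)/(q-1)$, for $k\in X$ and $\hgt\beta=0$. Let $\mathcal A_{\mathcal O}$ be generated by $\mathcal H_{\mathcal O}$ and all $F_k$.

The $\mathcal O$-algebra defined by the quantum Serre relations has the same weight multiplicities at $q=1$ as generically \cite[33.1]{Lus93}. It is therefore free with basis $F_J$, $J\in\mathcal J$. Thus $\mathcal A_{\mathcal O}=\bigoplus_{J\in\mathcal J}F_J\mathcal H_{\mathcal O}$ is a free $\mathcal O$-module. The usual specialization, followed by the Chevalley involution, identifies $\mathcal A_{\mathcal O}/\epsilon\mathcal A_{\mathcal O}$ with $\U(\p)$, with $F_k\mapsto e_k$ and $E_k\mapsto f_k$. No central element appears, because $\hgt\delta\ne0$.

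Let $\lambda\in\C(\epsilon)^\times$. Put $b_i=\lambda B_i$ for $i\in S$ and $b_k=B_k$ for $k\in X$. Define $\rho^\lambda_{ij}$ as in \eqref{eq:rho}, with $b$ in place of $B$. It is obtained from $\rho_{ij}$ by multiplying the component of weight $-\beta_{ij}+n\delta'$ by $\lambda^{2n}$.

\begin{lem}\label{lem:limit}
Suppose that all $\rho^\lambda_{ij}$ lie in $\mathcal A_{\mathcal O}$, and let $\bar\rho_{ij}\in\U(\p)$ be their reductions. There is a filtered deformation $\mu=\mu_0+\mu_2+\mu_4+\cdots$ of $\U(\p)$ in which the Serre element $(\ad e_i)^{1-c_{ij}}e_j$, computed with $\mu$, equals $\bar\rho_{ij}$. The term $\mu_{2n}$ lowers weights by $n\delta'$.
\end{lem}

\begin{proof}
Let $\mathcal B_{\mathcal O}=\bigoplus_{J\in\mathcal J}b_J\mathcal H_{\mathcal O}$. We claim that it is an algebra. Elements of $\mathcal H_{\mathcal O}$ move to the right of the $b_k$ by the same rules as for the $F_k$. This follows from Proposition~\ref{prop:kolb} and from $(\beta,\delta)=0$. In the free $\mathcal O$-algebra, every word is a combination of words from $\mathcal J$ and of multiples of the $\Ser_{ij}$. By hypothesis, each $\Ser_{ij}(b_i,b_j)$ lies in $\mathcal B_{\mathcal O}$ and involves fewer letters from $S$. The claim follows by induction on the number of such letters.

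The same induction shows that, under the identification $b_Jh\mapsto F_Jh$, the product of $\mathcal B_{\mathcal O}$ is that of $\mathcal A_{\mathcal O}$ plus terms shifting weights by positive multiples of $\delta'$. Now reduce modulo $\epsilon$.
\end{proof}

Suppose that $|S|=1$, and take $\varsigma_i=1$. A Serre polynomial has at most five letters from $S$, so only the factors $\lambda^2$ and $\lambda^4$ occur in $\rho^\lambda_{ij}$. The coefficients of $\rho_{ij}$ have $\epsilon$-adic valuations in $4\Z$. By Lemma~\ref{lem:nonzero}(1), we can choose $\lambda\in\epsilon^{\Z}$ such that all $\rho^\lambda_{ij}$ are integral and some $\bar\rho_{ij}$ is nonzero.

If the resulting deformation had class zero, Lemma~\ref{lem:def} would trivialize it by an equivalence with $g_1=0$. Such an equivalence fixes the $e_k$, which have degree at most one, and so all $\bar\rho_{ij}$ would vanish. Thus the class is nonzero and $\dim\D=1$. Rescaling $z$ produces every nonzero class.

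Suppose that $|S|=2$, and take $\lambda=1$. By Lemma~\ref{lem:nonzero}(2), the $\varsigma$ for which all $\rho_{ij}$ are integral form a lattice of rank two over $\C[q]_{(q-1)}$. The families $(\bar\rho_{ij})$ fill a two-dimensional space $W$. Every element of $W$ has a lift $\varsigma$ with both entries nonzero, so it comes from a deformation by Lemma~\ref{lem:limit}.

The first correction to the Serre elements depends linearly on $\mu_2$. It vanishes when $\mu_2$ is a coboundary, because a map of degree $-2$ kills the generators. This defines a linear map on $\D$, and it sends the classes just constructed onto $W$. Since $\dim\D\le2$, it is an isomorphism onto $W$. Hence $\dim\D=2$ and every class occurs.

\subsection{Row IX}\label{ssec:IX}
Here the type is $\mathsf D_4^{(3)}$ and $S=\{0,1\}$. The algebra $\p$ is generated by $\h,e_0,e_1,e_2,f_2$, subject to the Chevalley and Serre relations among these elements. In $\cL$, set
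\[
y=[f_0,[f_2,f_1]],\qquad b=e_1+y.
\]
The vector $y$ has weight $\alpha_1-\delta$ and commutes with $f_2$. So $b$ satisfies the same Chevalley relations as $e_1$.

Replace $e_1$ by $b$ in a Serre element. Its components then have weights $\beta_{ij}-n\delta$, where $n$ is at most the number of letters $b$. By \eqref{eq:length} and \eqref{eq:triality}, all of them vanish except possibly the component of weight $\beta_{10}-\delta$. From $[y,e_1]=0$, $[e_0,y]=[f_2,f_1]$ and $[e_1,[f_2,f_1]]=-3f_2$ we get
\begin{equation}\label{eq:IX}
[b,[b,e_0]]=2\,[e_1,[y,e_0]]=6f_2.
\end{equation}

Let $\p'\subset\cL$ be generated by $\h,e_0,b,e_2,f_2$. Filter it by giving $e_0$ and $b$ degree one. The relations above give a surjection $\p\to\operatorname{gr}\p'$. Taking top components in $\cL$ gives a left inverse, so it is an isomorphism. Thus $\U(\p')$ is a filtered deformation of $\U(\p)$.

With an $\h$-equivariant splitting of the filtration, the correction terms lower weights by multiples of $\delta$, which has degree three. As before, \eqref{eq:IX} and Lemma~\ref{lem:def} show that the class is nonzero. Hence $\dim\D=1$, and every class occurs by rescaling.

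In every row we have now shown that $\dim\D=d_1+d_2+d_3$ and that all classes are realized. The inequalities of Theorem~\ref{thm:bound} are therefore equalities, and Part~(2) follows from Lemma~\ref{lem:forms}. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{KWWY14}

\bibitem[BR17]{BR17} S.~Belliard and V.~Regelskis, \emph{Drinfeld J presentation of twisted Yangians}, SIGMA \textbf{13} (2017), Paper No.~011.

\bibitem[BK06]{BK06} J.~Brundan and A.~Kleshchev, \emph{Shifted Yangians and finite $W$-algebras}, Adv. Math. \textbf{200} (2006), 136--195.

\bibitem[CG15]{CG15} P.~Conner and N.~Guay, \emph{From twisted quantum loop algebras to twisted Yangians}, SIGMA \textbf{11} (2015), Paper No.~040.

\bibitem[CY07]{CY07} N.~Cramp\'e and C.~A.~S.~Young, \emph{Integrable models from twisted half loop algebras}, J. Phys. A \textbf{40} (2007), 5491--5509.

\bibitem[Dri85]{Dri85} V.~G.~Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Dokl. Akad. Nauk SSSR \textbf{283} (1985), 1060--1064.

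\bibitem[FM94]{FM94} A.~Fialowski and F.~Malikov, \emph{Extensions of modules over loop algebras}, Amer. J. Math. \textbf{116} (1994), 1265--1281.

\bibitem[GL76]{GL76} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[Ger64]{Ger64} M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem[GR16]{GR16} N.~Guay and V.~Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. \textbf{284} (2016), 131--166.

\bibitem[Kac90]{Kac90} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KWWY14]{KWWY14} J.~Kamnitzer, B.~Webster, A.~Weekes, and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014), 857--893.

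\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY21]{KY21} S.~Kolb and M.~Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, Forum Math. Sigma \textbf{9} (2021), Paper No.~e67.

\bibitem[Let02]{Let02} G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, New directions in Hopf algebras, MSRI Publ., vol.~43, Cambridge University Press, 2002, pp.~117--165.

\bibitem[Lev93]{Lev93} S.~Z.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Lu26]{Lu26} K.~Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LWZ25]{LWZ25} K.~Lu, W.~Wang, and W.~Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, Comm. Math. Phys. \textbf{406} (2025), Paper No.~98.

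\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mac02]{Mac02} N.~MacKay, \emph{Rational $K$-matrices and representations of twisted Yangians}, J. Phys. A \textbf{35} (2002), 7865--7876.

\bibitem[MR02]{MR02} A.~Molev and E.~Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. \textbf{14} (2002), 317--342.

\bibitem[Ols92]{Ols92} G.~Olshanski, \emph{Twisted Yangians and infinite-dimensional classical Lie algebras}, Quantum groups (Leningrad, 1990), Lecture Notes in Math., vol.~1510, Springer, 1992, pp.~104--119.

\bibitem[PS73]{PS73} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Reg12]{Reg12} V.~Regelskis, \emph{Reflection algebras for $\mathfrak{sl}(2)$ and $\mathfrak{gl}(1|1)$}, arXiv:1206.6498.

\bibitem[RV20]{RV20} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams}, Bull. Lond. Math. Soc. \textbf{52} (2020), 693--715.

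\bibitem[Tel95]{Tel95} C.~Teleman, \emph{Lie algebra cohomology and the fusion rules}, Comm. Math. Phys. \textbf{173} (1995), 265--311.

\bibitem[VY16]{VY16} B.~Vicedo and C.~Young, \emph{Cyclotomic Gaudin models: construction and Bethe ansatz}, Comm. Math. Phys. \textbf{343} (2016), 971--1024.

\end{thebibliography}

\end{document}
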